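# The Poisson prime ideals of the swapping algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun proved that for $n\ge2$ the $(n+1)$-minors generate a Poisson prime ideal $R_n$ of Labourie's swapping algebra. We classify all Poisson prime ideals and all symplectic leaves of the complex swapping algebra of a finite set, and hence of each rank $n$ quotient. We then extend Sun's theorem to simultaneous rank conditions on a matrix pencil, with normal Gorenstein quotients. Finally we prove a converse on the whole circle: the nontrivial Poisson primes invariant under orientation-preserving homeomorphisms are the members of a one-parameter deformation of each $R_n$, and the intersection of each such family.

## 1. Introduction

### 1.1 Known results

Let $\mathcal P\subset S^1$. The *swapping algebra* $\mathcal Z(\mathcal P)$ of Labourie [L] is the polynomial ring in variables $x_{ij}$, for $i\ne j$ in $\mathcal P$. One sets $x_{ii}=0$, and the Poisson bracket is

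$$\{x_{ij},x_{kl}\}=\big(\theta_{ij}(k)-\theta_{ij}(l)\big)\,x_{il}\,x_{kj}.\tag{1}$$

Here $\theta_{ij}$ equals $1$ on the open anticlockwise arc from $i$ to $j$, equals $\frac12$ at its endpoints, and is $0$ elsewhere. The coefficient in (1) is the linking number $\mathcal J(ij,kl)$.

The main theorems of Sun [S1] say that, in characteristic zero and for $n\ge2$, the ideal $R_n$ of $(n+1)$-minors of $X=(x_{ij})$ is Poisson and prime. Sun later embedded Fock–Goncharov and Grassmannian Poisson algebras in the fraction field of the quotient [S2, S3]. Conca and Welker [CW] gave primality criteria for minors of a single generic matrix with prescribed zeros. Ashley and Tee [AT] presented an extension of the swapping multifraction algebra as an explicit quotient of the ghost algebra.

To my knowledge, neither the Poisson primes nor the symplectic leaves of $\mathcal Z(\mathcal P)$ or $\mathcal Z(\mathcal P)/R_n$ have been classified.

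### 1.2 New results

We work over $\mathbb C$ unless stated otherwise. Cut the circle to order $\mathcal P$ linearly. Let $X_+$ and $X_-$ be the strictly upper and lower triangular parts of $X$, and put

$$X(z)=X_++zX_-.$$

Moving the cut conjugates $X(z)$ by a diagonal matrix of powers of $z$.

Let $\mathcal P=\{1,\dots,p\}$ with $p\ge3$, and let $V=\operatorname{Spec}\mathcal Z(\mathcal P)$. The torus $T$ of pairs of invertible diagonal matrices acts by Poisson automorphisms $X\mapsto\alpha X\beta^{-1}$. A *$T$-leaf* is the $T$-orbit of a symplectic leaf.

For $S\subset\mathbb Z^2$, let $S_1$ and $S_2$ be the lists of first and second coordinates of its elements.

**Definition.** A *diagram* $D=(f,g,\kappa,\lambda)$ consists of four subsets of $\mathbb Z^2$, invariant under translation by $\mathbb Z(p,p)$, satisfying three conditions.

* **(D1)** Each of the lists $f_1\sqcup\lambda_1$, $\ f_2\sqcup\kappa_2$, $\ g_1\sqcup\lambda_2$, $\ g_2\sqcup\kappa_1$ contains every integer exactly once.
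* **(D2)** All lengths are nonnegative. The *length* of $(i,j)$ is $j-i-1$ in $f$, is $i+p-1-j$ in $g$, and is $j-i$ in $\kappa$ and $\lambda$.
* **(D3)** Let $r$ be the number of translation classes in $f$, and let $\ell(S)$ be the total length of the classes in $S$. Then
$$m:=\tfrac1p\big(r(p-2)-\ell(f)-\ell(g)-\ell(\kappa)-\ell(\lambda)\big)\ge0 .$$

By (D1), $m$ is an integer, $g$ has $r$ classes, and $\kappa,\lambda$ have $k:=p-r$ classes each. There are finitely many diagrams.

A *Smith chain* for $D$ is a sequence $\phi=(\phi_1\mid\dots\mid\phi_r)$ of monic polynomials with nonzero constant terms whose degrees $d_\nu$ sum to $m$. Let $B_{\mathbf d}$ be the variety of Smith chains with degrees $\mathbf d=(d_1,\dots,d_r)$.

Let $\operatorname{inv}S$ count the pairs $(a,b),(a',b')\in S$ with $a<a'$ and $b>b'$, modulo simultaneous translation. Put

$$\varepsilon=\ell(f)-\operatorname{inv}f+\ell(g)-\operatorname{inv}g+\operatorname{inv}\kappa+\operatorname{inv}\lambda+k(p-1+m)+\sum_{\mu,\nu=1}^r\min(d_\mu,d_\nu).\tag{2}$$

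Form a graph on vertices $\mathrm{row}_i,\mathrm{col}_i$ $(i\in\mathbb Z/p)$, with one edge for each translation class $(i,j)$. The edge joins $\mathrm{row}_i$ to $\mathrm{col}_j$ for $f$ and $g$, joins $\mathrm{col}_i$ to $\mathrm{col}_j$ for $\kappa$, and joins $\mathrm{row}_i$ to $\mathrm{row}_j$ for $\lambda$. By (D1) this graph is a disjoint union of cycles. Let $e(D)$ be the number of cycles with an even number of edges.

Section 3 attaches to each $X\in V$ a diagram $D(X)$, given by explicit rank conditions. Let $\phi(X)$ be the nonzero invariant factors of $X(z)$ over $\mathbb C[z^{\pm1}]$.

**Theorem A (classification).**

1. The map $X\mapsto(D(X),\phi(X))$ induces a bijection from the $T$-leaves onto the set of all pairs of a diagram and a Smith chain for it. Each $T$-leaf $\Sigma$ is smooth, irreducible and locally closed, of codimension $\varepsilon$.
2. The symplectic leaves in $\Sigma$ are the connected components of the fibres of an explicit submersion $\Omega:\Sigma\to(\mathbb C^*)^{e(D)}$.
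3. The $T$-stable Poisson primes $\mathfrak p_{D,\mathbf d,W}$ of $\mathcal Z(\mathcal P)$ are in bijection with the triples $(D,\mathbf d,W)$, where $W\subset B_{\mathbf d}$ is closed and irreducible.
4. The largest $T$-stable ideal inside any Poisson prime is one of these. The Poisson primes for which it equals $\mathfrak p_{D,\mathbf d,W}$ form a space homeomorphic to
$$\operatorname{Spec}\mathbb C(W)[u_1^{\pm1},\dots,u_{e(D)}^{\pm1}].$$
They contain $R_n$ exactly when $r\le n$ or $\phi_{n+1}(1)=0$ on $W$.

**Theorem B (several rank conditions).** Work over any field of characteristic zero. Let $c_1,\dots,c_s$ be distinct nonzero scalars, and let $k_i\ge1$ be integers with $\sum k_i\le p-2$. The $(p-k_i+1)$-minors of the matrices $X(c_i)$, for $1\le i\le s$, together generate a Poisson prime ideal. The quotient is a normal Gorenstein domain of dimension $p(p-1)-\sum k_i^2$.

Sun's theorems are the case $s=1$, $c_1=1$, $k_1=p-n$; infinite $\mathcal P$ follows by taking the union over finite subsets. His hypothesis $n\ge2$ is our inequality. It cannot be dropped, since $R_1$ is not prime.

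For $c\in\mathbb C^*$, let $R_{n,c}$ be the ideal of $(n+1)$-minors of $X(c)$. Thus $R_{n,1}=R_n$.

**Theorem C (converse to Sun's theorem).** The Poisson primes of $\mathcal Z(S^1)$ invariant under all orientation-preserving homeomorphisms are exactly

$$0,\qquad(x_{ij}:i\ne j),\qquad R_{n,c}\ \ (n\ge2,\ c\in\mathbb C^*),\qquad\bigcap_{c\in\mathbb C^*}R_{n,c}\ \ (n\ge2).$$

### 1.3 Sources of the method

We first identify (1) with the standard $r$-matrix bracket on periodic difference operators; see Izosimov [I] for that bracket. Leaves of related brackets were classified for finite matrices [BGY], for Kac–Moody groups [W], and, using Smith forms, for monic matrix polynomials [Sh].

The principle that a leaf is determined by the kernel and cokernel of a bundle map comes from Feigin–Odesskii and Hua–Polishchuk [HP1, HP2]. In particular, [HP1] treats injective maps on an elliptic curve, and all maps in rank two. Here we treat all degenerate maps in every rank and determine exactly which kernels and cokernels occur.

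Condition (D3) is an analogue of the index sum condition for matrix polynomials [DDV]. The cycle count $e(D)$ is an analogue of the one for quantum matrices [BCL].

## 2. The bracket in Lax form

Let $\mathcal A$ be the algebra of $\mathbb Z\times\mathbb Z$ matrices with $A_{i+p,j+p}=A_{ij}$ and finitely many nonzero diagonals. Identify it with $\operatorname{Mat}_p(\mathbb C[z^{\pm1}])$ by $A(z)_{ij}=\sum_nA_{i,j+np}z^n$.

Let $\mathcal A_{\ge a}$ and $\mathcal A_{\le a}$ consist of the matrices supported on $j-i\ge a$ and $j-i\le a$. The pencil $X(z)$ identifies $V$ with $\mathcal A_{\ge1}\cap\mathcal A_{\le p-1}$. Put

$$\operatorname{Tr}A=\sum_{i=1}^pA_{ii},\qquad\varrho(A)_{ij}=\tfrac12\operatorname{sgn}(j-i)A_{ij}.$$

For $X\in V$ and $\xi\in\mathcal A$, define

$$A=-\varrho(X\xi)-\tfrac12X\xi,\quad B=-\varrho(\xi X)-\tfrac12\xi X,\quad A'=A+X\xi,\quad B'=B+\xi X.$$

Then $A,B$ are upper triangular. The matrices $A',B'$ are lower triangular, with diagonals opposite to those of $A,B$. Set

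$$\pi_X(\xi)=X\varrho(\xi X)-\varrho(X\xi)X=AX-XB=A'X-XB'.\tag{3}$$

The last two expressions show that $\pi_X(\xi)\in V$.

**Lemma 1.** The Hamiltonian vector field of $X\mapsto\operatorname{Tr}(\xi X)$ is $\pi_X(\xi)$.

*Proof.* Take $\xi$ to be the periodic matrix unit with $\operatorname{Tr}(\xi X)=X_{ij}$. If $j-i\notin[1,p-1]$, then $X\xi$ and $\xi X$ are both strictly upper or both strictly lower triangular. So $\pi_X(\xi)=0$, as required.

Now let $i<j<i+p$ and $k<l<k+p$. We have

$$\pi_X(\xi)_{kl}=\tfrac12\sum_n\big(\operatorname{sgn}(k-i-np)+\operatorname{sgn}(l-j-np)\big)X_{k,j+np}X_{i+np,l}.$$

If $k\equiv j$ or $l\equiv i\pmod p$, both this and (1) vanish. Otherwise translate $(k,l)$ so that $j-p<k<j$. Only $n=0$ contributes, and $\theta_{ij}(k)=\frac12(1+\operatorname{sgn}(k-i))$.

If $i<l<i+p$, then $\theta_{ij}(l)=\frac12(1-\operatorname{sgn}(l-j))$ and we obtain (1). If $l<i$ or $l>i+p$, then $X_{il}=0$ and $\theta_{ij}(k)=\theta_{ij}(l)$, so both expressions vanish. ∎

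## 3. Sheaves and diagrams

Let the group of $p$-th roots of unity act on $\mathbb P^1$ by scaling a coordinate $t$, and put $z=t^p$. From now on sheaves are coherent and equivariant, and Hom, Ext and cohomology mean their invariant parts. Write $\hom$ and $\operatorname{ext}$ for the dimensions of Hom and $\operatorname{Ext}^1$. Put $\chi=\hom-\operatorname{ext}$, which is additive in exact sequences. A sheaf $M$ is *rigid* if $\operatorname{ext}(M,M)=0$.

Let $\mathcal O_{a,b}=\mathcal O(a[\infty]-b[0])$. It has degree $a-b$ and is generated by $t^b$ at $0$ and by $t^a$ at $\infty$. We call $b$ and $a$, modulo $p$, its *weights* at $0$ and $\infty$. Its isomorphism class corresponds to the translation class of $(a,b)$.

We use the following standard facts [GL]. Every sheaf is a direct sum of a torsion sheaf and line bundles $\mathcal O_{a,b}$, and Krull–Schmidt holds. Also $\operatorname{Ext}^2=0$, so every bounded complex is isomorphic in the derived category to the sum of its shifted cohomology sheaves.

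The Čech complex of the two standard charts gives

$$\begin{aligned}\hom(\mathcal O_{a,b},\mathcal O_{a',b'})&=\#\{n:\ a+np\le a',\ b+np\ge b'\},\\ \operatorname{ext}(\mathcal O_{a,b},\mathcal O_{a',b'})&=\#\{n:\ a+np>a',\ b+np<b'\}.\end{aligned}\tag{4}$$

In each case the corresponding monomials $z^n$ form a basis. Put

$$E=\bigoplus_{j=1}^p\mathcal O_{j,j},\qquad F=\bigoplus_{i=1}^p\mathcal O_{i+p-1,\,i+1}.$$

By (4), $E$ and $F$ are rigid, $\operatorname{Hom}(E,F)=V$ and $\operatorname{Ext}^1(E,F)=0$. The endomorphisms of either bundle form $\mathcal A_{\ge0}$ over $\mathbb P^1\setminus\infty$ and $\mathcal A_{\le0}$ over $\mathbb P^1\setminus0$.

Maps $\mathcal O_{a,b}\to E$ are column vectors $v\in\mathbb C^{\mathbb Z}$ supported in $[a,b]$. On fibres, such a map is given by $v_b$ at $0$, by $v_a$ at $\infty$, and by $v(z)_j=\sum_nv_{j-np}z^n$ elsewhere. Dually, maps $F\to\mathcal O_{b+p-1,a+1}$ are row vectors supported in $[a,b]$.

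For a pair $(D,\phi)$ define the following sheaves. The sums run over translation classes, and $\mathcal O_0,\mathcal O_\infty$ are the local rings.

$$\begin{gathered}K=\bigoplus_{(a,b)\in\kappa}\mathcal O_{a,b},\qquad C_{\rm b}=\bigoplus_{(a,b)\in\lambda}\mathcal O_{b+p-1,a+1},\\ C=C_{\rm b}\oplus\bigoplus_{(i,j)\in f}\frac{t^{i+1}\mathcal O_0}{t^j\mathcal O_0}\oplus\bigoplus_{(i,j)\in g}\frac{t^{i+p-1}\mathcal O_\infty}{t^j\mathcal O_\infty}\oplus\bigoplus_\nu\frac{\mathbb C[t^{\pm1}]}{(\phi_\nu(z))}.\end{gathered}\tag{5}$$

**Proposition 2.** For each $X\in V$ there is a unique pair $(D,\phi)$ with $\ker X\cong K$ and $\operatorname{coker}X\cong C$. Here $\phi=\phi(X)$, and we write $D=D(X)$.

*Proof.* In the local generators at $0$, the nonzero entries of any row or column of $X$ have orders that are distinct modulo $p$. Choose an entry of least order, clear its row and column, and repeat. All multipliers have positive order. This gives

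$$X=U_1\Pi U_2,$$

where $U_1,U_2$ are periodic upper unitriangular matrices, possibly with infinitely many diagonals. The matrix $\Pi\in\mathcal A_{\ge1}$ has at most one nonzero entry in each row and column. Let $f$ be its support.

At $\infty$ we obtain in the same way a matrix $\Pi'\in\mathcal A_{\le p-1}$, using lower unitriangular matrices. Let $g$ be its support. Together with the Smith form on $\mathbb C^*$, these normal forms give the torsion in (5).

Decompose the kernel and the torsion-free part of the cokernel into line bundles to define $\kappa$ and $\lambda$. Their summands admit nonzero maps to $E$ and from $F$ respectively, which gives (D2). Reading their weights from $\Pi$ and $\Pi'$ gives (D1). The identity $\deg C-\deg K=p(p-2)$ says that $m=\sum\deg\phi_\nu$, which gives (D3).

By Krull–Schmidt, $(K,C)$ determines $\kappa,\lambda,\phi$ and the elements of $f,g$ of positive length. Condition (D1) then determines those of length zero. ∎

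The proof and (4) give an elementary description of $D(X)$.

* The submatrix of $X$ on rows $\ge i$ and columns $\le j$ has rank equal to the number of elements of $f$ in that region. The same holds for $g$, with rows $\le i$ and columns $\ge j$.
* The solutions of $Xv=0$ supported in $[a,b]$ form a space of dimension $\#\{(a',b')\in\kappa:[a',b']\subset[a,b]\}$. The same holds for $wX=0$ and $\lambda$.

Hence $V_D=\{X:D(X)=D\}$ is locally closed. The map $\phi$ is determined by greatest common divisors of minors, so it has a constructible graph.

If all $x_{ij}$ with $i\ne j$ are nonzero, then $D(X)$ is the *generic diagram* $D_0$. It has $f=\{(i,i+1)\}$, $g=\{(i,i+p-1)\}$, $m=p-2$ and $e(D_0)=\gcd(2,p)$.

**Lemma 3.** We have $\operatorname{Ext}^1(K,C)=0$ and $\varepsilon=\operatorname{ext}(K,K)+\hom(K,C)+\operatorname{ext}(C,C)$ for the kernel and cokernel of any $X\in V$. Moreover $\ell(f)-\operatorname{inv}f\ge0$, with equality only if $\ell(f)=0$. The same holds for $g$.

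*Proof.* Since $\operatorname{Ext}^2=0$, the group $\operatorname{Ext}^1(K,C)$ is a quotient of $\operatorname{Ext}^1(E,F)=0$. By (4), $\chi(K,F)-\chi(K,E)=k(p-2)$. Hence

$$\operatorname{ext}(K,K)+\hom(K,C)=\hom(K,K)+k(p-2)=\operatorname{inv}\kappa+k(p-1).$$

Also $\operatorname{ext}(C_{\rm b},C)=\operatorname{inv}\lambda$. The summand belonging to $\phi_\mu$ contributes $kd_\mu+\sum_\nu\min(d_\mu,d_\nu)$ to $\operatorname{ext}(C,C)$.

Regard $f$ as a function, with value $+\infty$ where undefined. Resolve the summand for $(i,j)\in f$ by $t^j\mathcal O_0\to t^{i+1}\mathcal O_0$. Its $\operatorname{Ext}^1$ into $C$ is the cokernel of multiplication by $t^{j-i-1}$, from the weight $i+1$ part to the weight $j$ part of the stalk of $C$ at $0$.

The monomials in the target are indexed by the $i'\in\mathbb Z$ with $i'<j<f(i')$. Those in the image are the ones with $i'\le i$. So the contribution is

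$$\#\{i':i<i'<j<f(i')\}=(j-i-1)-\#\{i'>i:f(i')<j\}.$$

These numbers sum to $\ell(f)-\operatorname{inv}f$. If $j>i+1$, then $i'=j-1$ is counted on the left. The calculation at $\infty$ is symmetric. ∎

## 4. The $T$-leaves

Let $\mathcal T_X$ be the sum of $\operatorname{im}\pi_X$ and the tangent space to the $T$-orbit of $X$. Let $P$ be the complex $X:E\to F$, placed in degrees $-1,0$. Then $P\cong K[1]\oplus C$.

**Lemma 4.** The natural map $V\to\operatorname{Ext}^1(P,P)$ is onto, with kernel $\mathcal T_X$. Hence $\operatorname{codim}\mathcal T_X=\varepsilon$.

*Proof.* The group $\operatorname{Ext}^1(P,P)$ is the first hypercohomology of

$$\mathcal Hom(F,E)\to\mathcal End\,F\oplus\mathcal End\,E\to\mathcal Hom(E,F),$$

placed in degrees $-1,0,1$. The maps are $\xi\mapsto(X\xi,\xi X)$ and $(A,B)\mapsto AX-XB$.

The last two terms have no $H^1$. The global sections of the middle term are the pairs of diagonal matrices. The hypercohomology spectral sequence therefore gives an exact sequence

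$$H^1(\mathcal Hom(F,E))\xrightarrow{d_2}V/(\operatorname{Lie}T\cdot X)\to\operatorname{Ext}^1(P,P)\to0.$$

Represent a class on the left by a Čech cocycle $\xi\in\mathcal A$. Its image $(X\xi,\xi X)$ is the coboundary $(A',B')-(A,B)$ of Section 2. So $d_2\xi=\pm\pi_X(\xi)$ by (3). The codimension now follows from Lemma 3. ∎

**Lemma 5.** The pair $(D,\phi)$ is constant on each $T$-leaf.

*Proof.* Invariance under $T$ is clear. Let $X_\tau$ be a trajectory of $\pi(\xi)$ with $X_0=X$. Starting from the identity, solve

$$\dot G=AG,\quad\dot H=BH,\quad\dot G'=A'G',\quad\dot H'=B'H'.$$

Then $G,H$ are holomorphic automorphisms of $F,E$ over $\mathbb P^1\setminus\infty$, and $G',H'$ are such over $\mathbb P^1\setminus0$. By (3),

$$X_\tau=GXH^{-1}=G'XH'^{-1}.\tag{6}$$

Put $M=\int_0^\tau H^{-1}\xi G'\,d\tau$. Differentiation shows that

$$G^{-1}G'=1+XM,\qquad H^{-1}H'=1+MX.\tag{7}$$

Thus $H$ and $H'$ agree on $\ker X$, while $G$ and $G'$ induce the same map on $\operatorname{coker}X$. They glue to analytic isomorphisms with $\ker X_\tau$ and $\operatorname{coker}X_\tau$. These are algebraic by GAGA. ∎

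The next lemma is a geometric form of Riedtmann's count of extensions.

**Lemma 6.** Let $0\to M'\to M\to M''\to0$ be exact, with $M$ a rigid bundle. The following sets are irreducible and constructible, of the stated dimensions:

* the injections $M'\to M$ with cokernel isomorphic to $M''$, of dimension $\chi(M',M)-\operatorname{ext}(M'',M'')$;
* the surjections $M\to M''$ with kernel isomorphic to $M'$, of dimension $\chi(M,M'')-\operatorname{ext}(M',M')$.

*Proof.* Let $M_\eta$ be the universal extension over $\eta\in\operatorname{Ext}^1(M'',M')$. On the open set where $\operatorname{Ext}^1(M,M_\eta)=0$, the spaces $\operatorname{Hom}(M,M_\eta)$ form a vector bundle of rank $\chi(M,M)$. The isomorphisms $M\to M_\eta$ form a nonempty open subset of its total space.

This irreducible variety maps onto the set of all exact sequences $0\to M'\to M\to M''\to0$. The fibres are torsors under $\operatorname{Hom}(M'',M')$. So the set of sequences is irreducible of dimension $\chi(M,M)-\chi(M'',M')$.

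Forgetting the surjection lowers the dimension by $\hom(M'',M'')$. Forgetting the injection lowers it by $\hom(M',M')$. Additivity of $\chi$ gives the formulas. ∎

**Lemma 7.** A rigid bundle with distinct weights at $0$ and distinct weights at $\infty$ is determined by these weights and its degree.

*Proof.* Its summands $\mathcal O_{a,b}$ define a periodic bijection $a\mapsto b$ between two prescribed periodic subsets of $\mathbb Z$. By (4), rigidity says that this bijection is increasing. Two increasing bijections differ by a shift through some number $\nu$ of places, which changes the degree by $-\nu p$. ∎

**Proposition 8.** Each nonempty fibre $\Sigma$ of $X\mapsto(D(X),\phi(X))$ is a single $T$-leaf. It is smooth, irreducible and locally closed, of codimension $\varepsilon$.

*Proof.* Put $\delta=\dim V-\varepsilon$. For a bundle $I$, let $\Sigma_I\subset\Sigma$ consist of the maps with image isomorphic to $I$. Such a map factors as $E\twoheadrightarrow I\hookrightarrow F$, uniquely up to $\operatorname{Aut}I$. By Lemma 6, a nonempty $\Sigma_I$ is irreducible of dimension

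$$\chi(E,I)-\operatorname{ext}(K,K)+\chi(I,F)-\operatorname{ext}(C,C)-\hom(I,I)=\delta-\operatorname{ext}(I,I).$$

Here we used Lemma 3 and the identity $\chi(E,I)+\chi(I,F)-\chi(I,I)=\chi(E,F)-\chi(K,C)$.

There are countably many possible $I$. Their weights and degree are determined by $K$, so at most one is rigid, by Lemma 7. Thus $\dim\Sigma\le\delta$, and $\overline\Sigma$ has at most one component of dimension $\delta$.

By Lemmas 4 and 5, every $X\in\Sigma$ lies on a $\delta$-dimensional complex submanifold contained in its $T$-leaf, hence in $\Sigma$. So $\dim\Sigma=\delta$. Choose a smooth irreducible $U\subset\Sigma$, open in $\overline\Sigma$, with $\dim(\overline\Sigma\setminus U)<\delta$. Every $T$-leaf in $\Sigma$ meets $U$ in a nonempty analytically open set. Since $U$ is connected, $\Sigma$ is one $T$-leaf.

The closure $\overline\Sigma$ is stable under $T$ and under Hamiltonian flows. So $\overline\Sigma\setminus\Sigma$ is a union of $T$-leaves of dimension less than $\delta$. Hence $\Sigma=\{X\in\overline\Sigma:\dim\mathcal T_X\ge\delta\}$ is open in $\overline\Sigma$. The torus and the flows act transitively on $\Sigma$, so it is smooth and connected, hence irreducible. ∎

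## 5. Every pair $(D,\phi)$ occurs

Fix $(D,\phi)$ and define $K,C$ by (5). If $r=0$, then (D3) forces all lengths to vanish, and $X=0$ realizes the pair. So assume $k<p$.

**Step 1: there are a subbundle embedding $K\to E$ and a surjection $F\to C_{\rm b}$.**

For each class $(a,b)\in\kappa$ we need a vector supported in $[a,b]$ with nonzero end entries. These vectors must be independent at every $z\in\mathbb C^*$. Independence at $0$ and $\infty$ then follows from (D1).

The arrows $a\to b$ split $\mathbb Z/p$ into directed cycles and paths, counting isolated vertices as paths. Since $k<p$, some vertex $o$ lies on a path.

Start with the standard vector $\mathbf e_a$ when $a=b$, and with $\mathbf e_a+\gamma_{ab}\mathbf e_b$, $\gamma_{ab}\ne0$, otherwise. Consider a cycle of total length $np>0$. Up to a unit, its square block has determinant $z^n\pm\prod\gamma_{ab}$. Choose the constants so that different cycles have no common root.

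The intervals of such a cycle cover all residues. So one of them has an interior point $o'\equiv o$. Add $\mathbf e_{o'}$ to the vector of that interval, and do this once for each cycle of positive length.

Consider a linear relation among these vectors at $z\in\mathbb C^*$. The coordinates on cycles show that it involves at most one cycle, which has positive length, and then involves all vectors of that cycle. In that case a nonzero multiple of $\mathbf e_o$ is a combination of the path vectors. But a nontrivial combination of path vectors has at least two nonzero coordinates. So no cycle is involved, and the relation is trivial.

The same construction with row vectors, applied to $\lambda$, gives the surjection.

**Step 2: there is a surjection $F\to C$.**

The kernel of $F\to C_{\rm b}$ has rank $r$. Its weights are $i+1$ $(i\in f_1)$ at $0$ and $i+p-1$ $(i\in g_1)$ at $\infty$. It therefore surjects onto the torsion of $C$, with a kernel of weights $f_2$ at $0$ and $g_2$ at $\infty$. This map extends to $F$, because $\operatorname{Ext}^1$ from a bundle to a torsion sheaf vanishes.

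The resulting map $F\to C$ is onto. The surjections form a connected open subset of $\operatorname{Hom}(F,C)$, so all their kernels have these same weights.

**Step 3: matching the two halves.**

The subbundle embeddings $K\to E$ form a nonempty open set of dimension at least $\chi(K,E)$. By Lemma 6, those with nonrigid quotient lie in countably many subsets of smaller dimension. So one of them has a rigid quotient $I_1$. Likewise some surjection $F\to C$ has a rigid kernel $I_2$.

By (D1), $I_1$ also has weights $f_2$ and $g_2$. By (D3), both bundles have degree $\ell(\kappa)$. Lemma 7 gives $I_1\cong I_2$. The composite $E\to I_1\cong I_2\to F$ has kernel $K$ and cokernel $C$.

Together with Proposition 8, this proves Theorem A(1). ∎

## 6. Symplectic leaves and Poisson primes

### Proof of Theorem A(2)

Attach a nowhere vanishing function $y$ on $V_D$ to each edge of the graph of $D$.

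| Edge | $y$ |
|---|---|
| $(i,j)\in f$ | $\Pi_{ij}$ |
| $(i,j)\in g$ | $1/\Pi'_{ij}$ |
| $(a,b)\in\kappa$ | $v_a/v_b$, where $Xv=0$, $\operatorname{supp}v\subset[a,b]$, $v_b\ne0$ |
| $(a,b)\in\lambda$ | $w_b/w_a$, where $wX=0$, $\operatorname{supp}w\subset[a,b]$, $w_a\ne0$ |

These functions are well defined. Indeed $\Pi_{ij}=(Xv)_i/v_j$ for any $v$ whose last nonzero entry is $v_j$ and for which $Xv$ vanishes in all rows $>i$. The matrix $\Pi'$ is described symmetrically.

For $(a,b)\in\kappa$, consider the kernel vectors supported in $[a,b]$. By the dimension formula of Section 3, the functionals $v_a$ and $v_b$ on this space are nonzero and have the same kernel. The same applies to $\lambda$. All these linear systems have constant rank on $V_D$, so the functions $y$ are regular.

Consider the flow (6). Let $\alpha,\beta$ be the diagonals of $G,H$. Then $G',H'$ have diagonals $\alpha^{-1},\beta^{-1}$. Put $u(\mathrm{row}_i)=\alpha_i$ and $u(\mathrm{col}_j)=\beta_j^{-1}$.

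By (6), $\Pi_{ij}$ and $1/\Pi'_{ij}$ are multiplied by $\alpha_i/\beta_j$. By (7), a kernel vector $v$ becomes $Hv=H'v$. Triangularity shows that this is still supported in $[a,b]$, with end entries $\beta_a^{-1}v_a$ and $\beta_bv_b$. Similarly $w$ becomes $wG^{-1}=wG'^{-1}$, with end entries $\alpha_a^{-1}w_a$ and $\alpha_bw_b$. So for every edge, with endpoints $x,x'$,

$$y\longmapsto u(x)\,u(x')\,y.\tag{8}$$

For each even cycle, take the alternating product $y_1y_2^{-1}y_3y_4^{-1}\cdots$ of its edge functions. These products are the components of $\Omega$. By (8), $\Omega$ is constant on symplectic leaves.

Now let $(\alpha,\beta)\in T$ act, and define $u$ as above. Each end of an edge contributes the factor $u$ if it belongs to one of the first two lists in (D1), and $u^{-1}$ otherwise. Each vertex carries one end of each kind. So a component of $\Omega$ has weight $\prod u(x)^{\pm2}$, over the vertices of its cycle. These weights are independent, so $\Omega$ is a submersion on $\Sigma$.

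It remains to show that the symplectic leaves have codimension at most $e(D)$ in $\Sigma$. Define a function $\mu_\xi$ on vertices by $\mu_\xi(\mathrm{row}_i)=(X\xi)_{ii}$ and $\mu_\xi(\mathrm{col}_j)=-(\xi X)_{jj}$.

The annihilator of $\operatorname{im}\pi_X$ in $V^*$ is $\ker\pi_X$. The annihilator of $\mathcal T_X$ is the subspace of $\ker\pi_X$ on which $\mu_\xi=0$. So the codimension in question is $\dim\{\mu_\xi:\pi_X(\xi)=0\}$.

For such $\xi$ the flow fixes $X$, and $u=\exp(-\tau\mu_\xi/2)$. By (8), $\mu_\xi(x)+\mu_\xi(x')=0$ on every edge. The solution space of these equations has dimension $e(D)$. ∎

### Proof of Theorem A(3)

A closed subvariety has a Poisson ideal exactly when it is a union of symplectic leaves.

Let $V_{D,\mathbf d}\subset V_D$ be the constructible set on which $\phi$ has degrees $\mathbf d$. The map $\phi:V_{D,\mathbf d}\to B_{\mathbf d}$ is onto, has a constructible graph, and has the $T$-leaves as fibres.

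Let $W\subset B_{\mathbf d}$ be closed and irreducible. Since the fibres are irreducible, exactly one component of the closure of the graph over $W$ dominates $W$. So for all sufficiently small dense open $W^\circ\subset W$, the variety $Z_W=\overline{\phi^{-1}(W^\circ)}$ is irreducible and independent of $W^\circ$. It is $T$-stable and Poisson. Let $\mathfrak p_{D,\mathbf d,W}$ be its ideal.

Conversely, let $Z$ be closed, irreducible, $T$-stable and Poisson. Its general points lie in a unique $V_{D,\mathbf d}$. In characteristic zero, $\phi$ is then a rational map on $Z$. Let $W$ be the closure of its image. Since $Z$ is a union of $T$-leaves, $Z=Z_W$. The two constructions are inverse to each other. ∎

### Proof of Theorem A(4)

The largest $T$-stable ideal inside the prime ideal of a Poisson subvariety $Z$ is the ideal of $\overline{TZ}$. It is again a Poisson prime.

We use Goodearl's stratification theorem [G, Theorem 4.2]. Let a torus act rationally on a noetherian complex Poisson algebra $\mathcal R$, and let $\mathfrak p$ be a stable Poisson prime. Then the Poisson primes whose largest stable subideal is $\mathfrak p$ form the spectrum of a Laurent polynomial ring. Its coefficient field is the field of invariant Casimirs in $\operatorname{Frac}(\mathcal R/\mathfrak p)$. Its number of variables is the rank of the group of weights of Casimir eigenvectors in $\operatorname{Frac}(\mathcal R/\mathfrak p)$.

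A rational function on $Z_W$ is an invariant Casimir exactly when it is constant on general $T$-leaves. So the coefficient field is $\mathbb C(W)$.

The components of $\Omega$ give $e(D)$ independent weights. Casimir eigenvectors with independent weights have independent differentials along a general $T$-orbit, and these differentials vanish on symplectic leaves. By part (2), there are at most $e(D)$ of them.

Finally, $R_n$ is $T$-stable and $\operatorname{rank}X(1)=\#\{\nu:\phi_\nu(1)\ne0\}$. This gives the last assertion. ∎

## 7. Proof of Theorem B

The ideal is defined over $\mathbb Q(c_1,\dots,c_s)$, which embeds in $\mathbb C$. In characteristic zero, geometric integrality and the other asserted properties are preserved and reflected by field extension. So we may work over $\mathbb C$. Let $Y\subset V$ be the subscheme in question, and put $N=\sum k_i^2$.

Let $\Delta_i\subset\operatorname{Mat}_p$ be the scheme defined by the $(p-k_i+1)$-minors. It is Gorenstein of codimension $k_i^2$. At a matrix of corank exactly $k_i$ it is smooth, with normal space $\operatorname{Hom}(\ker,\operatorname{coker})$ [BV].

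The scheme $Y$ is cut out of $V\times\prod\Delta_i$ by the $sp^2$ equations saying that the $i$-th matrix is $X(c_i)$. So every component of $Y$ has codimension at most $N$ in $V$.

**Dimension and irreducibility.** For $c\in\mathbb C^*$ and $j\ge1$, put $l_{c,j}=\#\{\nu:\operatorname{ord}_c\phi_\nu\ge j\}$. Then

$$\operatorname{corank}X(c)=k+l_{c,1},\qquad m=\sum_{c,j}l_{c,j},\qquad\sum_{\mu,\nu}\min(d_\mu,d_\nu)=\sum_{c,j}l_{c,j}^2.\tag{9}$$

Divide $Y$ into finitely many strata by fixing $D$ and the orders of the $\phi_\nu$ at the $c_i$ and at their $h$ other distinct roots. Those $h$ roots are allowed to move. By Theorem A(1), each stratum has codimension $\varepsilon-h$ and a unique component of maximal dimension. By (2) and (9),

$$\varepsilon-h\ge(\ell(f)-\operatorname{inv}f)+(\ell(g)-\operatorname{inv}g)+k(p-1+m)+\sum_{i,j}l_{c_i,j}^2+\sum_{\text{other roots }c}\Big(\sum_jl_{c,j}^2-1\Big).$$

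Suppose $k=0$. Then $l_{c_i,1}\ge k_i$, so the codimension is at least $N$. By Lemma 3, equality holds for exactly one stratum. It has $D=D_0$, $l_{c_i,1}=k_i$, $l_{c_i,2}=0$, and $\sum_jl_{c,j}=1$ at every other root. It is nonempty by Theorem A(1), because $\sum k_i\le p-2$. Also, codimension at most $N+1$ forces $l_{c_i,1}=k_i$ for all $i$.

Suppose $k\ge1$, and put $l_i=\max(k_i-k,0)$. We have $l_{c_i,1}\ge l_i$, $m\ge\sum l_i$ and $p-1\ge1+\sum k_i$. Hence

$$\varepsilon-h\ge k+\sum_i(kk_i+kl_i+l_i^2)\ge k+N.$$

Codimension $N+1$ then forces

$$k=1,\qquad\ell(f)=\ell(g)=0,\qquad l_{c_i,1}=k_i-1,\qquad m=p-2-s.\tag{10}$$

Thus $Y$ is irreducible of codimension $N$. The $sp^2$ equations therefore form a regular sequence, and $Y$ is Gorenstein.

**Normality.** Let $X$ lie in a stratum of codimension at most $N+1$. We have just seen that each $X(c_i)$ has corank exactly $k_i$. So $Y$ is smooth at $X$ if the evaluation map

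$$V\to\bigoplus_i\operatorname{Hom}(\ker X(c_i),\operatorname{coker}X(c_i))$$

is onto.

Let $\Gamma\subset\mathbb P^1$ be the zero divisor of $\prod(z-c_i)$, of degree $ps$. The target is the first hypercohomology of $\mathcal End(P)|_\Gamma$. By Lemma 4 and the restriction sequence, the cokernel embeds in

$$\operatorname{Ext}^2(P,P(-\Gamma))=\operatorname{Ext}^1(K,C_{\rm b}(-\Gamma)).$$

This vanishes if $k=0$. In case (10), $K$ and $C_{\rm b}$ are line bundles with $\deg C_{\rm b}-\deg K=p(p-2)-pm=ps$. The group is then $H^1$ of a line bundle of degree zero, so it vanishes again.

So $Y$ is Cohen–Macaulay and regular in codimension one. By Serre's criterion it is normal, and in particular reduced. Its ideal is therefore prime. By (9), $Y$ is a union of $T$-leaves, so its ideal is Poisson. ∎

**Example.** Let $2\le n<p$. On the zero set of $R_n$ we have $\det X(z)=z(z-1)^{p-n}\psi(z)$, where $\psi$ has generic degree $n-2$. The ratios of its coefficients are algebraically independent and generate the field of $T$-invariant Casimirs. The general symplectic leaf of the rank $n$ swapping algebra has codimension $n-2+\gcd(2,p)$.

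## 8. Proof of Theorem C

Write $V_p$ for $V$. For $n\ge2$, let $Q=\{(v,w)\in\mathbb C^n\times\mathbb C^{n*}:w(v)=0\}$. It is irreducible of dimension $2n-1$. The formula $X(c)_{ij}=w_i(v_j)$ maps $Q^p$ onto

$$Y_{p,c}=\{X\in V_p:\operatorname{rank}X(c)\le n\}.$$

Over the points of rank exactly $n$, the fibres are isomorphic to $\mathrm{GL}_n$.

By Theorem B, applied to finite subsets, each $R_{n,c}$ is a Poisson prime. It is independent of the cut, hence invariant. The intersection over $c$ is Poisson and invariant. It is prime because $\bigcup_cY_{p,c}$ is an image of $\mathbb C^*\times Q^p$. The two remaining ideals clearly qualify.

Conversely, let $\mathfrak p\ne0$ be an invariant Poisson prime. If it contains one generator $x_{ij}$, it contains all of them. So assume it contains none.

Its contraction to any $p$ points defines the same irreducible Poisson subvariety $Z_p\subset V_p$. Every principal submatrix map $Z_p\to Z_q$ is dominant. A general point of $Z_p$ has diagram $D_0$. By Theorem A and (9), its symplectic leaf $S\subset Z_p$ satisfies

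$$\operatorname{codim}_{V_p}S\le2+\sum_{c,j}l_{c,j}^2,\qquad\sum_{c,j}l_{c,j}=p-2.\tag{11}$$

**Step 1.** *For general $X\in Z_p$ and every $c\in\mathbb C^*$ with $\det X(c)=0$, deleting the last row and column preserves the rank of $X(c)$.*

A $T$-leaf $\Sigma$ with diagram $D_0$ is irreducible. It is stable under cyclic relabelling, which preserves $D_0$ and $\phi$.

Fix a root $c$. On $\Sigma$, the condition that some vector of $\ker X(c)$ has nonzero $j$-th coordinate is open. It holds somewhere for some $j$, hence for $j=p$ by cyclic symmetry. The same is true of the left kernel. Where both conditions hold, the last column and row are combinations of the others.

So the claim holds on a dense open $T$-stable subset of $\Sigma$. That subset meets every symplectic leaf of $\Sigma$ densely. The claim therefore holds on a dense constructible subset of $Z_p$.

**Step 2.** *For some $q_1$, a general $X\in Z_{q_1}$ has corank at least $2$ at some $c\in\mathbb C^*$.*

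Otherwise all $l_{c,j}\le1$ at general points, and (11) gives $\operatorname{codim}Z_p\le p$ for all $p$.

Since $\mathfrak p\ne0$, we have $Z_q\ne V_q$ for some $q$. Choose a transcendence basis of $\mathbb C(Z_p)$ among the coordinates. The pairs $\{i,j\}$ with both $x_{ij}$ and $x_{ji}$ in the basis form a graph with no $q$-clique. By Turán's theorem,

$$\operatorname{codim}Z_p\ge\frac{p^2}{2(q-1)}-\frac p2.$$

This is a contradiction for large $p$.

**Step 3: the rank stabilizes.** Let $n\le q_1-2$ be the general value of $\min_{c\in\mathbb C^*}\operatorname{rank}X(c)$ on $Z_{q_1}$.

Adding a row and a column to a square matrix of corank at least $2$ leaves it singular. By Step 1 and induction, for every $p\ge q_1$ a general $X\in Z_p$ has some $c$ with $\operatorname{rank}X(c)=n$. By (11), $p-n\le p-2$, so $n\ge2$.

For $p>\max(2n,q_1)$, (11) shows that only one $c$ can have $\operatorname{rank}X(c)\le n$. This $c$ is a rational function on $Z_p$, compatible with passing to large principal submatrices. The closure $\Lambda\subset\mathbb C^*$ of its image is independent of $p$. It is either a point or $\mathbb C^*$. For large $q$ we obtain

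$$Z_q\subset\overline{\textstyle\bigcup_{c\in\Lambda}Y_{q,c}}.\tag{12}$$

**Step 4: equality holds in (12).** Fix a large $q$. Put $b=(n-2)^2+3$ and $p=bq$. Take a general $X\in Z_p$, with its value $c$ and its symplectic leaf $S$.

In (11) we have $l_{c,1}=p-n$, and the other terms sum to $n-2$. So

$$\dim S\ge p(p-1)-(p-n)^2-(n-2)^2-2=\dim Q^p-n^2-(b-1).$$

The rank at $c$ equals $n$ throughout $S$. Hence the preimage of $S$ in $Q^p=(Q^q)^b$ has codimension less than $b$.

Suppose $Z_q$ did not contain $Y_{q,c}$. Then this preimage would lie in a product of $b$ proper closed subsets of $Q^q$, which has codimension at least $b$. So $Z_q\supset Y_{q,c}$ for general $c\in\Lambda$, and (12) is an equality.

This holds for all large $q$. Therefore $\mathfrak p=\bigcap_{c\in\Lambda}R_{n,c}$. ∎

## References

* [AT] C. Ashley, M. H. Tee, *The structure of the ghost and swapping algebras*, arXiv:2610.26726.
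* [BCL] J. Bell, K. Casteels, S. Launois, *Enumeration of H-strata in quantum matrices with respect to dimension*, J. Combin. Theory Ser. A 119 (2012).
* [BGY] K. A. Brown, K. R. Goodearl, M. Yakimov, *Poisson structures on affine spaces and flag varieties I*, arXiv:math/0501109.
* [BV] W. Bruns, U. Vetter, *Determinantal Rings*, Lecture Notes in Math. 1327.
* [CW] A. Conca, V. Welker, *Lovász–Saks–Schrijver ideals and coordinate sections of determinantal varieties*, arXiv:1801.07916.
* [DDV] F. De Terán, F. M. Dopico, P. Van Dooren, *Matrix polynomials with completely prescribed eigenstructure*, SIAM J. Matrix Anal. Appl. 36 (2015).
* [G] K. R. Goodearl, *A Dixmier–Moeglin equivalence for Poisson algebras with torus actions*, arXiv:math/0512514.
* [GL] W. Geigle, H. Lenzing, *A class of weighted projective curves arising in representation theory of finite dimensional algebras*, Lecture Notes in Math. 1273.
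* [HP1] Z. Hua, A. Polishchuk, *Shifted Poisson geometry and meromorphic matrix algebras over an elliptic curve*, arXiv:1712.01659.
* [HP2] Z. Hua, A. Polishchuk, *Feigin–Odesskii brackets associated with Kodaira cycles and positroid varieties*, arXiv:2404.03935.
* [I] A. Izosimov, *Pentagram maps and refactorization in Poisson–Lie groups*, arXiv:1803.00726.
* [L] F. Labourie, *Goldman algebra, opers and the swapping algebra*, arXiv:1212.5015.
* [Sh] A. Shapiro, *Poisson geometry of monic matrix polynomials*, arXiv:1405.3909.
* [S1] Z. Sun, *Rank n swapping algebra for the PSL(n,ℝ) Hitchin component*, arXiv:1411.2796.
* [S2] Z. Sun, *Rank n swapping algebra for PGLₙ Fock–Goncharov 𝒳 moduli space*, arXiv:1503.00918.
* [S3] Z. Sun, *Rank n swapping algebra for Grassmannian*, arXiv:1904.06922.
* [W] H. Williams, *Double Bruhat cells in Kac–Moody groups and integrable systems*, Lett. Math. Phys. 103 (2013).
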